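\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\rT}{{\mathrm T}}
\newcommand{\ul}{\underline}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\less}{\smallsetminus}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A short proof of Gromov compactness for squiggly strip shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bottman--Wehrheim compactness theorem for pseudoholomorphic quilts with a shrinking strip and immersed composition of Lagrangian correspondences. It includes the width-independent elliptic estimates, which we obtain by differentiating the equation along the strip and integrating by parts. A single rescaling lemma then yields all types of bubbles and the lower bound on their energy. The seams need not be real-analytic.
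\end{abstract}

\maketitle

\section{Introduction}

Let $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$ be compact Lagrangian correspondences, where the minus sign reverses the symplectic form. They have {\bf immersed composition} if the intersection
\[
L_{01}\times_{M_1}L_{12}\coloneqq (L_{01}\times L_{12})\cap (M_0\times\Delta_{M_1}\times M_2)
\]
is transverse. This fiber product then immerses into $M_0^-\times M_2$, and its image is the {\bf geometric composition} $L_{01}\circ L_{12}$.

To compare Floer theory before and after composition, Wehrheim--Woodward \cite{WW} introduced {\bf strip shrinking}. One takes pseudoholomorphic maps from three adjacent strips to $M_0,M_1,M_2$, coupled along the seams by $L_{01}$ and $L_{12}$, and lets the middle width tend to zero. For embedded composition they proved compactness up to energy concentration in an $H^2\cap W^{1,4}$-topology, and they predicted the {\bf figure eight bubble}. The general compactness theorem is due to Bottman--Wehrheim \cite[Theorem 3.5]{BW}. It allows immersed composition and strips of varying width, gives smooth convergence, and finds a bubble wherever energy concentrates. Its proof rests on elliptic estimates that Bottman established in a separate paper \cite{B}.

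This paper proves that theorem together with the estimates it needs. Beyond calculus, we use only the theorems of Darboux and Arzel\`a--Ascoli and the classical removal of singularities for pseudoholomorphic curves.

\subsection{Analytic results}

The precise form of the compactness theorem is given in \S\ref{sec:compact}. In outline it reads as follows.

\medskip
\noindent{\bf Theorem~\ref{thm:main} (Gromov compactness for strip shrinking):}
Consider pseudoholomorphic quilts of bounded energy whose middle strips $\{|t|\le f^\nu(s)\}$ satisfy $f^\nu\to0$ and $|(f^\nu)^{(k)}|\le C_kf^\nu$. Away from finitely many points, a subsequence converges with all derivatives to a quilt with one seam, which lifts to $L_{01}\times_{M_1}L_{12}$. At each exceptional point an energy of at least $\hbar>0$ concentrates, and rescaling produces a nonconstant sphere, disk, figure eight, or squashed eight.

\medskip
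We deduce this from one estimate, which holds for every width of the middle strip, including zero and infinity.

\medskip
\noindent{\bf Theorem~\ref{thm:estimate} (Width-independent estimate):}
A local bound on the gradient of a quilt implies local bounds on all of its derivatives, with constants that do not depend on the width.

\medskip
Here is the idea of its proof. Straighten the seams, write the quilt $u$ in Darboux charts, and put $\xi=\chi\,\partial_s^ku$ for a cutoff function $\chi$. Let $\|\cdot\|$ be the $L^2$-norm, and let $[\,\cdot\,]$ be the largest $L^2$-norm on a horizontal line. By induction on $k$ we know that $\|\xi\|$ is bounded, and we show that
\begin{equation}\label{eq:idea}
\|\partial_s\xi\|^2\le C\bigl(1+[\xi]^2\bigr),\qquad [\xi]^2\le C\bigl(1+\|\partial_s\xi\|\bigr).
\end{equation}
The first inequality comes from Stokes' theorem and the Lagrangian seam conditions. The second comes from transversality and an interpolation inequality on intervals whose constant is independent of the length. Since $\|\partial_s\xi\|$ enters the second inequality only to the first power, both quantities are bounded.

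\subsection{Relation to earlier work}

The statement of Theorem~\ref{thm:main}, the list of bubbles, and the rescalings that produce them are those of \cite{BW}, as is the overall scheme of removing one blow-up point at a time. The use of $L^2$-estimates for strip shrinking goes back to \cite[\S3]{WW}. So does the idea of expressing transversality as a pointwise inequality like \eqref{eq:transverse}, in which the outer patches control the middle one. Estimating tangential derivatives first is the classical approach to boundary regularity, \eqref{eq:osc} is a form of Agmon's inequality, and Lemma~\ref{lem:select} is a variant of Hofer's lemma (see \cite[Chapter 4]{MS}).

The simplification has two sources. First, the estimates of \cite[\S3]{B} are proven for a linearized Cauchy--Riemann operator, using a special connection that removes the boundary terms. We differentiate the nonlinear equation itself and keep the boundary terms, which \eqref{eq:idea} shows to be harmless. Second, \cite[Theorem 3.1]{B} concerns only widths that tend to zero. Hence \cite{BW} treats the bubble types by separate arguments, and for the figure eight it straightens each seam by a holomorphic extension of $f^\nu$. Our estimate covers all types at once. In particular, the hypotheses of real-analyticity and holomorphic extendability in \cite{BW} can be dropped.

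We know of no other proof of the compactness theorem. The Fredholm theory for strip shrinking in \cite{BW2} refers to \cite{BW} for compactness, and the method of Lekili--Lipyanskiy \cite{LL} compares Floer groups without shrinking a strip.

\section{Squiggly strip quilts and their bubbles}\label{sec:quilts}

This section defines quilts broadly enough to include shrinking strips, their rescalings, and all bubbles. It then states the estimate and the lower energy bound.

\begin{center}
\fbox{\parbox{0.9\columnwidth}{We fix symplectic manifolds $(M_\ell,\om_\ell)$ without boundary and compact subsets $K_\ell\subset M_\ell$ for $\ell=0,1,2$, as well as compact Lagrangian correspondences $L_{01},L_{12}$ with immersed composition. All maps to $M_\ell$ take values in $K_\ell$.}}
\end{center}

\noindent
If $M_\ell$ is compact we take $K_\ell=M_\ell$. Otherwise $K_\ell$ expresses the a priori $\cC^0$-bound assumed in \cite[Remark 3.8]{BW}. Derivatives of maps are measured by means of fixed embeddings of the $M_\ell$ in Euclidean space.

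Transversality is used only through the following standard consequence. At any point of $L_{01}\times_{M_1}L_{12}$,
\begin{equation}\label{eq:immersed}
(0,y)\in\rT L_{01}\quad\text{and}\quad (y,0)\in\rT L_{12}\qquad\Longrightarrow\qquad y=0 .
\end{equation}
Indeed, $(0,y,y,0)$ is symplectically orthogonal to the tangent spaces of both $L_{01}\times L_{12}$ and $M_0\times\Delta_{M_1}\times M_2$, and these span the whole tangent space.

\begin{definition}\label{def:quilt}
Let $U\subset\R^2$ be open, with coordinates $z=(s,t)$. Let $\alpha,\beta$ be functions of $s$, defined on an interval, which are either smooth with $\alpha<\beta$ or constants $-\infty\le\alpha\le\beta\le\infty$. These {\bf seams} divide $U$ into the (possibly empty) {\bf patches}
\[
U_0=U\cap\{t\le\alpha(s)\},\qquad U_1=U\cap\{\alpha(s)\le t\le\beta(s)\},\qquad U_2=U\cap\{t\ge\beta(s)\}.
\]
Let $J=(J_0,J_1,J_2)$ consist of $\om_\ell$-compatible almost complex structures that depend smoothly on $z$. A {\bf $J$-holomorphic quilt} on $U$ is a triple $\ul v$ of smooth maps $v_\ell\colon U_\ell\to M_\ell$ such that
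\[
\partial_tv_\ell=J_\ell(z,v_\ell)\,\partial_sv_\ell,\qquad (v_0,v_1)(s,\alpha(s))\in L_{01},\qquad (v_1,v_2)(s,\beta(s))\in L_{12}.
\]
If $\alpha=\beta$ is finite, then $v_1$ is a function of $s$ alone. In that case it is not subject to a differential equation, and its derivatives are understood to be $s$-derivatives.

The {\bf energy density} is given by $|\rd\ul v|^2\coloneqq2\sum_\ell\om_\ell(\partial_sv_\ell,J_\ell\partial_sv_\ell)$, where the sum runs over the patches that contain the given point. It is upper semicontinuous. The {\bf energy} is $E(\ul v)\coloneqq\frac12\int_U|\rd\ul v|^2=\sum_\ell\int v_\ell^*\om_\ell$.
\end{definition}

\begin{definition}
Let $\Lambda=(\Lambda_k)_{k\ge1}$ be a sequence of nonnegative numbers. The seams are {\bf $\Lambda$-admissible} if they are constant or satisfy
\[
|\alpha^{(k)}|+|\beta^{(k)}|\le\Lambda_k\min\{1,\beta-\alpha\}\qquad\forall\,k\ge1 .
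\]
\end{definition}

When $s=0$ lies in the domain of the seams, we define the {\bf relative width} by $h(s)\coloneqq(\beta-\alpha)(s)/(\beta-\alpha)(0)$, or by $h\coloneqq1$ for constant seams. Admissibility gives
\begin{equation}\label{eq:h}
|h^{(k)}|\le\Lambda_kh\quad\forall\,k\ge1,\qquad\text{and hence}\qquad e^{-\Lambda_1|s|}\le h(s)\le e^{\Lambda_1|s|}.
\end{equation}

\begin{theorem}\label{thm:estimate}
Let $\ul v^\nu$ be $J^\nu$-holomorphic quilts on $U$ whose seams are $\Lambda$-admissible for a fixed $\Lambda$. Suppose that the $J^\nu$ converge in $\cC^\infty_\loc$ to compatible almost complex structures, and that $|\rd\ul v^\nu|$ is bounded on each compact subset of $U$ uniformly in $\nu$. Then for every compact $D\subset U$, each derivative of $v^\nu_\ell$ is bounded on $D\cap U_\ell^\nu$ uniformly in $\nu$.
\end{theorem}

\noindent The proof is given in \S\ref{sec:estimate} and does not depend on \S\ref{sec:compact}.

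\begin{definition}\label{def:bubble}
A {\bf bubble} is a quilt on $\R^2$ that has finite energy, constant seams $a\le b$, and $z$-independent almost complex structures, and whose maps are not all constant. Its type is determined by the seams:
\begin{itemize}
\item {\bf(S0), (S1), (S2)} if $(a,b)=(\infty,\infty)$, $(-\infty,\infty)$, $(-\infty,-\infty)$, respectively;
\item {\bf(D01)} if only $a$ is finite, and {\bf(D12)} if only $b$ is finite;
\item {\bf(E012)}, a {\bf figure eight}, if $a<b$ are both finite;
\item {\bf(D02)}, a {\bf squashed eight}, if $a=b$ is finite.
\end{itemize}
By translation and dilation we can arrange that the finite seams are $t=\pm\frac12$ for a figure eight and $t=0$ otherwise.

Given $J$ parametrized by $[-\rho,\rho]^2$, the {\bf minimal bubbling energy} $\hbar(J)\in[0,\infty]$ is the infimum of the energies of all $J(z)$-holomorphic bubbles. Here $z$ ranges over $[-\rho,\rho]^2$ for the types (S$\ell$) and over $[-\rho,\rho]\times\{0\}$ for the other types.
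\end{definition}

We use the classical {\bf removal of singularities} \cite[Theorem 4.1.2]{MS} in the following form. A finite-energy pseudoholomorphic map from a punctured disk, or from a punctured half-disk with boundary on a compact embedded Lagrangian, extends smoothly over the puncture if its image is relatively compact.\footnote{The reference assumes a compact target, but the proof takes place in a neighborhood of the closure of the image.} The interior statement also holds for domain-dependent almost complex structures, as one sees by passing to the graph $z\mapsto(z,v(z))$.

Thus a bubble $\ul w$ of type (S$\ell$) completes to a sphere in $M_\ell$. For type (D01) the folded map $(w_0(s,-t),w_1(s,t))$ completes to a $(-J_0)\times J_1$-holomorphic disk with boundary on $L_{01}$, and likewise for (D12). So for compact targets, $\hbar$ is the constant of \cite[Definition 2.3]{BW}. For noncompact targets it is at least that constant, because only bubbles in the sets $K_\ell$ compete.

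\begin{lemma}\label{lem:hbar}
If $J$ is smooth on $[-\rho,\rho]^2$, then $\hbar(J)>0$.
\end{lemma}

\noindent We prove this in \S\ref{sec:compact}, after Lemma~\ref{lem:bubble}.

\section{Gromov compactness for strip shrinking}\label{sec:compact}

We now state the main theorem and derive it from Theorem~\ref{thm:estimate}. Fix $\rho>0$ and put $Q\coloneqq(-\rho,\rho)^2$. We consider smooth functions $f^\nu\colon[-\rho,\rho]\to(0,\rho/2]$ such that, for some constants $C_k$,
\begin{equation}\label{eq:shrink}
\max f^\nu\to0,\qquad |(f^\nu)^{(k)}|\le C_kf^\nu\quad\forall\,k\ge1 .
\end{equation}
Every sequence that shrinks obediently in the sense of \cite[Definition 3.2]{BW} satisfies \eqref{eq:shrink}.

\begin{theorem}\label{thm:main}
Let $J^\nu$ and $J^\infty$ be smooth triples of compatible almost complex structures parametrized by $[-\rho,\rho]^2$, with $J^\nu\to J^\infty$ in $\cC^\infty_\loc$, and let $f^\nu$ satisfy \eqref{eq:shrink}. Let $\ul v^\nu$ be $J^\nu$-holomorphic quilts on $Q$ with seams $\alpha=-f^\nu$, $\beta=f^\nu$ and $E\coloneqq\sup_\nu E(\ul v^\nu)<\infty$. Then there are a subsequence, a finite set $Z=\{z_1,\dots,z_N\}\subset Q$, and radii $r^\nu\to0$ with the following properties.
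\begin{enumerate}
\item The densities $|\rd\ul v^\nu|$ are uniformly bounded on compact subsets of $Q\less Z$. There is a finite-energy $J^\infty$-holomorphic quilt $\ul v^\infty$ on $Q\less(Z\cap\{t=0\})$ with seams $\alpha=\beta=0$, so that
\[
\bigl(v_0^\infty(s,0),v_1^\infty(s),v_1^\infty(s),v_2^\infty(s,0)\bigr)\in L_{01}\times_{M_1}L_{12}\qquad\text{for }(s,0)\notin Z .
\]
The maps $v_0^\nu(s,t-f^\nu(s))$, $v_1^\nu(s,0)$, $v_2^\nu(s,t+f^\nu(s))$ converge to $v_0^\infty,v_1^\infty,v_2^\infty$ in $\cC^\infty_\loc$ on the intersections of $Q\less Z$ with $\{t\le0\}$, $\{t=0\}$, $\{t\ge0\}$, respectively.

\item At each $z_j$ we have
\[
\liminf_{\nu\to\infty}\int_{B_{r^\nu}(z_j)}\tfrac12|\rd\ul v^\nu|^2\;\ge\;\hbar(J^\infty)\;>\;0 .
\]

\item For each $z_j$ there are $(s^\nu,t^\nu)\to z_j$ and $R^\nu\to\infty$ such that one of the following rescalings $\ul w^\nu(s,t)$ of $\ul v^\nu|_{B_{r^\nu}(z_j)}$ converges in $\cC^\infty_\loc$ to a $J^\infty(z_j)$-holomorphic bubble of the indicated type. Here $\sigma\coloneqq s^\nu+s/R^\nu$.
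\[
\begin{array}{ll}
\text{\rm(S0), (S1), (S2):}& \ul v^\nu\bigl(\sigma,\;t^\nu+t/R^\nu\bigr),\\[3pt]
\text{\rm(D01):}& \ul v^\nu\bigl(\sigma,\;-f^\nu(\sigma)+t/R^\nu\bigr),\\[3pt]
\text{\rm(D12):}& \ul v^\nu\bigl(\sigma,\;f^\nu(\sigma)+t/R^\nu\bigr),\\[3pt]
\text{\rm(E012):}& \ul v^\nu\bigl(s^\nu+2f^\nu(s^\nu)s,\;2f^\nu(s^\nu+2f^\nu(s^\nu)s)\,t\bigr),\\[3pt]
\text{\rm(D02):}& \ul v^\nu\bigl(\sigma,\;\frac{f^\nu(\sigma)}{f^\nu(s^\nu)}\,t/R^\nu\bigr).
\end{array}
\]
In the types {\rm(S$\ell$)}, {\rm(D01)}, {\rm(D12)} the limit completes to a nonconstant sphere or disk. In type {\rm(D02)} the seams of $\ul w^\nu$ are lines $t=\pm\delta^\nu$ with $\delta^\nu\to0$, and convergence refers to the maps $w_0^\nu(s,t-\delta^\nu)$, $w_1^\nu(s,0)$, $w_2^\nu(s,t+\delta^\nu)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first chooses the center and scale of a rescaling, and the second extracts the bubble.

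\begin{lemma}\label{lem:select}
Let $e\ge0$ be upper semicontinuous on a closed disk $\overline B_r(y)$, with $e(y)>0$. Then there is a disk $B_\eps(z)\subset B_r(y)$ such that $R\coloneqq e(z)$ satisfies $R\ge e(y)$, $R\eps\ge\frac12re(y)$, and $e\le2R$ on $B_\eps(z)$.
\end{lemma}

\begin{proof}
Let $z$ maximize the function $x\mapsto(r-|x-y|)\,e(x)$, and put $\eps\coloneqq\frac12(r-|z-y|)$. The maximum is $2\eps R\ge re(y)$, which gives the first two inequalities. The third holds because $r-|x-y|\ge\eps$ on $B_\eps(z)$.
\end{proof}

\begin{lemma}\label{lem:bubble}
Let $\ul u^\nu$ be quilts of bounded energy on disks centered at $0$ whose radii tend to infinity, such that
\[
|\rd\ul u^\nu|\le2,\qquad|\rd\ul u^\nu(0)|=1 .
\]
Suppose that their almost complex structures converge in $\cC^\infty_\loc$ to a $z$-independent compatible triple $J$, and that their seams $\alpha^\nu,\beta^\nu$ are $\Lambda^\nu$-admissible with $\Lambda^\nu_k\to0$ for each $k$. Pass to a subsequence for which $a\coloneqq\lim\alpha^\nu(0)$ and $b\coloneqq\lim\beta^\nu(0)$ exist in $[-\infty,\infty]$. Put $\psi^\nu(s,t)\coloneqq\bigl(s,\frac12(\alpha^\nu+\beta^\nu)(s)+h^\nu(s)t\bigr)$ and $\lambda^\nu\coloneqq\beta^\nu(0)-\alpha^\nu(0)$ if $a$ and $b$ are finite, and define
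\[
\phi^\nu(s,t)\coloneqq\begin{cases}
(s,t)&\text{if neither $a$ nor $b$ is finite,}\\
(s,\alpha^\nu(s)+t)&\text{if only $a$ is finite,}\\
(s,\beta^\nu(s)+t)&\text{if only $b$ is finite,}\\
\psi^\nu(\lambda^\nu s,\lambda^\nu t)&\text{if $a<b$ are finite,}\\
\psi^\nu(s,t)&\text{if $a=b$ is finite.}
\end{cases}
\]
Then a subsequence of $\ul w^\nu\coloneqq\ul u^\nu\circ\phi^\nu$ converges, in the sense of Theorem~\ref{thm:main}(3), to a $J$-holomorphic bubble $\ul w$ of the type given by $(a,b)$, and
\[
0<E(\ul w)\le\liminf E(\ul u^\nu).
\]
\end{lemma}

\begin{proof}
The derivatives of the seams tend to zero, and $h^\nu\to1$ in $\cC^\infty_\loc$ by \eqref{eq:h}. Hence $\phi^\nu$ converges in $\cC^\infty_\loc$ to a holomorphic map $z\mapsto\lambda z+z_0$ with $\lambda>0$. A seam with infinite limit eventually leaves every compact set. A seam with finite limit pulls back to a horizontal line. In the second and third cases this line is $t=0$, in the fourth the lines are $t=\pm\frac12$, and in the fifth they are $t=\pm\delta^\nu$ with $\delta^\nu\coloneqq\lambda^\nu/2\to0$.

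By Theorem~\ref{thm:estimate}, all derivatives of $w^\nu_\ell$ are locally uniformly bounded on its patch. So a subsequence converges by Arzel\`a--Ascoli, which in the fifth case we apply to $w_0^\nu(s,t-\delta^\nu)$, $w_1^\nu(s,0)$, $w_2^\nu(s,t+\delta^\nu)$. The limit $\ul w$ is $J$-holomorphic because $\lim\phi^\nu$ is holomorphic. The seam conditions pass to the limit; in the fifth case note that $w_1^\nu(s,\pm\delta^\nu)$ and $w_1^\nu(s,0)$ have the same limit. The integrals of $(w_\ell^\nu)^*\om_\ell$ converge on compact subsets of the interiors of the limit patches and are invariant under reparametrization. This gives the upper bound on $E(\ul w)$.

It remains to show $E(\ul w)>0$. Along a subsequence there is a fixed $\ell$ such that $0$ lies in the domain of $u^\nu_\ell$ and $|\partial_su^\nu_\ell(0)|$ is bounded away from zero. The points $(\phi^\nu)^{-1}(0)$ converge to some point $p$, and the bounds on second derivatives give
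\[
\partial_sw_\ell(p)=\lambda\lim_{\nu\to\infty}\partial_su^\nu_\ell(0)\ne0 .
\]
This proves the claim unless $\ell=1$ and $a=b$. In that case we differentiate the seam conditions, and \eqref{eq:immersed} shows that $\partial_sw_0(p)$ and $\partial_sw_2(p)$ cannot both vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hbar}]
Suppose that there are $J(p^\nu)$-holomorphic bubbles $\ul w^\nu$ with $E(\ul w^\nu)\to0$. We may assume that $p^\nu$ converges. Choose $y^\nu$ with $|\rd\ul w^\nu(y^\nu)|>0$, and apply Lemma~\ref{lem:select} to $|\rd\ul w^\nu|$ on the disk of radius $2\nu/|\rd\ul w^\nu(y^\nu)|$ about $y^\nu$. This gives $z^\nu$, $R^\nu$, $\eps^\nu$ with $R^\nu\eps^\nu\ge\nu$. The quilts $\ul w^\nu(z^\nu+z/R^\nu)$ on $B_\nu(0)$ have constant seams and satisfy the hypotheses of Lemma~\ref{lem:bubble}. So their energies cannot tend to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
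We first show that any blow-up of the gradient produces a bubble, then bound the number of blow-up points, and finally construct the limit.

\step{Step 1: Bubbling.}
Suppose that $y^\nu\to z_*\in Q$ and $|\rd\ul v^\nu(y^\nu)|\to\infty$. Apply Lemma~\ref{lem:select} to $|\rd\ul v^\nu|$ on the disk of radius $|\rd\ul v^\nu(y^\nu)|^{-1/2}$ about $y^\nu$. We obtain $z^\nu=(s^\nu,t^\nu)\to z_*$, $R^\nu\to\infty$, and $\eps^\nu\to0$ with $R^\nu\eps^\nu\to\infty$. The quilts
\[
\ul u^\nu(z)\coloneqq\ul v^\nu(z^\nu+z/R^\nu),\qquad z\in B_{R^\nu\eps^\nu}(0),
\]
satisfy $|\rd\ul u^\nu|\le2$ and $|\rd\ul u^\nu(0)|=1$, and their almost complex structures converge to $J^\infty(z_*)$. With $\sigma=s^\nu+s/R^\nu$, their seams are
\[
\alpha^\nu(s)=R^\nu\bigl(-f^\nu(\sigma)-t^\nu\bigr),\qquad\beta^\nu(s)=R^\nu\bigl(f^\nu(\sigma)-t^\nu\bigr).
\]
Once $R^\nu\ge1$, \eqref{eq:shrink} gives $|(\alpha^\nu)^{(k)}|+|(\beta^\nu)^{(k)}|\le2C_kf^\nu(\sigma)=C_k(\beta^\nu-\alpha^\nu)/R^\nu$. So these seams are admissible with $\Lambda_k^\nu=C_k\max\{2\max f^\nu,1/R^\nu\}\to0$.

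Lemma~\ref{lem:bubble} now yields a bubble along a subsequence. Substituting $\alpha^\nu$ and $\beta^\nu$ into the definition of $\phi^\nu$ gives exactly the rescalings in (3). If $a$ or $b$ is finite, then $t^\nu\to0$, so $z_*$ lies on $\{t=0\}$. Hence the bubble is among those that define $\hbar(J^\infty)$, and its energy is at least $\hbar(J^\infty)$, which is positive by Lemma~\ref{lem:hbar}. The energy inequality in Lemma~\ref{lem:bubble} then proves (2) at $z_*$, for any radii $r^\nu\ge|z^\nu-z_*|+\eps^\nu$.

\step{Step 2: Finiteness.}
Suppose that (2) and (3) hold at distinct points $z_1,\dots,z_N$, starting with $N=0$. If $|\rd\ul v^\nu|$ is not uniformly bounded on some compact subset of their complement, then Step~1 gives a further subsequence and a new point $z_{N+1}$. Properties (2) and (3) persist under passing to subsequences, and (2) implies $N\hbar(J^\infty)\le E$. So the process stops, and we obtain $Z$ together with the gradient bound in (1). For $r^\nu$ we take the largest of the radii belonging to the points $z_j$.

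\step{Step 3: Convergence.}
For large $\nu$ the seams $\pm f^\nu$ are admissible with $\Lambda_k=C_k$. So Theorem~\ref{thm:estimate} applies on $Q\less Z$. Since $f^\nu\to0$ in $\cC^\infty$, the three sequences of maps in (1) have locally uniformly bounded derivatives, and a subsequence converges in $\cC^\infty_\loc$. The limits $v_0^\infty,v_2^\infty$ are pseudoholomorphic and have total energy at most $E$. The seam condition holds because $v_1^\nu(s,\pm f^\nu(s))$ and $v_1^\nu(s,0)$ have the same limit. Finally, removal of singularities extends $v_0^\infty$ and $v_2^\infty$ over the points of $Z$ with $t\ne0$.
\end{proof}

\begin{remark}[{\bf Quilted surfaces}]
The introduction of \cite{BW} also words the theorem for a quilted surface in which one strip or annulus shrinks. The proof is the same, because Steps 1 and 3 are local and Step 2 uses only the total energy. Near the collapsing patch one works in a square as above. Any other point has a conformal chart containing at most one seam, which is straight; a true boundary counts as a seam with a patch that maps to a point. There Theorem~\ref{thm:estimate} and Lemma~\ref{lem:bubble} apply with the other seam at infinity, and transversality is not used. One takes $\hbar$ to be the minimum over all patches and seams, and passes to a diagonal subsequence over countably many charts.
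\end{remark}

\section{Proof of the width-independent estimate}\label{sec:estimate}

In this section we prove Theorem~\ref{thm:estimate}. We drop the index $\nu$, translate a given point of $D$ to the origin, and bound the derivatives of $\ul v$ there. All constants are independent of $\nu$ and of the chosen point. We write $Q_r\coloneqq(-r,r)^2$, $a\coloneqq\alpha(0)$, and $b\coloneqq\beta(0)$.

\subsection{Straight seams and Darboux charts}

If the seams are constant, put $\varphi(s,t)\coloneqq t$. Otherwise put
\[
\varphi(s,t)\coloneqq t+(1-\theta(t))\,(\alpha(s)-a)+\theta(t)\,(\beta(s)-b),
\]
where $\theta$ is $0$ for $t\le a$, is $1$ for $t\ge b$, and is affine in between. The map $\Phi(s,t)\coloneqq(s,\varphi(s,t))$ fixes the origin and takes the straight patches $\{t\le a\}$, $\{a\le t\le b\}$, $\{t\ge b\}$ to the patches of $\ul v$. We have $|\varphi-t|\le\Lambda_1|s|$, so for small $r$ the set $\Phi(Q_r)$ lies in a fixed compact subset of $U$.

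The derivative $\varphi_t$ equals $1$ on the outer patches and $h(s)$ on the middle one. By admissibility and \eqref{eq:h}, on each patch all derivatives of $\varphi$ are bounded and $\varphi_t$ is bounded away from zero. It therefore suffices to bound the derivatives of $u_\ell\coloneqq v_\ell\circ\Phi$ at the origin. It does not matter that $\Phi$ fails to be smooth across the seams.

Choose finitely many Darboux charts for each $M_\ell$, and a compact subset of each chart, called its core, so that every sufficiently small subset of $K_\ell$ lies in a core. The maps $u_\ell$ have bounded gradient and their patches in $Q_r$ are convex, so their images have diameter at most $Cr$. For small $r$ each $u_\ell$ thus maps into one core. From now on we regard it as a map to Euclidean space, where $\om_\ell$ has constant coefficients. We omit the index $\ell$ in formulas that hold on each patch.

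From $\partial_su=(1+\varphi_sJ)\partial_sv$ and $\partial_tu=\varphi_tJ\partial_sv$ we obtain
\begin{equation}\label{eq:CR}
\partial_tu=A(z,u)\,\partial_su,\qquad A\coloneqq\frac{\varphi_t}{1+\varphi_s^2}\,(J+\varphi_s),\qquad\om(y,Ay)\ge c|y|^2
\end{equation}
with $c>0$. On each patch and core, all derivatives of $A$ are bounded. If $a=b$, then \eqref{eq:CR} concerns only the outer patches.

In the product charts, let $N_{01}(x)$ be the Euclidean orthogonal projection onto $(\rT_xL_{01})^\perp$ for $x\in L_{01}$, extended smoothly to a matrix-valued function of $x$. Define $N_{12}$ in the same way. There are $\eps,C>0$ with the following property. If $(x_0,x_1)\in L_{01}$ and $(\tilde x_1,x_2)\in L_{12}$ have their components in the cores and $|x_1-\tilde x_1|\le\eps$, then all vectors $y_0,y_1,\tilde y_1,y_2$ satisfy
\begin{equation}\label{eq:transverse}
|y_1|\le C\Bigl(|y_0|+|y_2|+|y_1-\tilde y_1|+\bigl|N_{01}(x_0,x_1)(y_0,y_1)\bigr|+\bigl|N_{12}(\tilde x_1,x_2)(\tilde y_1,y_2)\bigr|\Bigr).
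\end{equation}
Otherwise there would be a sequence with $|y_1|=1$ along which both $|x_1-\tilde x_1|$ and the bracket tend to zero, and the limit of a subsequence would contradict \eqref{eq:immersed}. We now fix $r$ so small that, in addition, the image of $u_1$ has diameter at most $\eps$.

\subsection{Induction on tangential derivatives}

Write $u^{(j)}\coloneqq\partial_s^ju$, and use a prime for $\partial_s$. On a given square, $\|\cdot\|$ denotes the $L^2$-norm over all patches and $\|\cdot\|_I$ the $L^2$-norm on a horizontal segment $I$ that crosses the square within one patch. We put $[\,\cdot\,]\coloneqq\sup_I\|\cdot\|_I$. A seam counts as such a segment for each patch that contains it. We claim that for every $k\ge1$ the following holds.
\begin{equation}\tag{$H_k$}
\text{On each $Q_{r_1}$ with $r_1<r$:}\qquad\|u^{(k)}\|\le C\qquad\text{and}\qquad[u^{(j)}]\le C\quad\text{for }1\le j<k .
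\end{equation}
Here $C$ may depend on $k$ and $r_1$.

This claim implies the theorem. Indeed, the Sobolev inequality on horizontal segments then bounds every $u^{(j)}$ pointwise on $Q_{r/2}$, and \eqref{eq:CR} expresses all other derivatives in terms of these.

The gradient bound gives $(H_1)$. Assume $(H_k)$. Let $r_2<r_1<r$, and choose a smooth function $\chi$ with compact support in $Q_{r_1}$ that equals $1$ on $Q_{r_2}$. We work on $Q_{r_1}$ and put
\[
\xi\coloneqq\chi\,u^{(k)},\qquad\text{so that}\qquad\|\xi\|\le C .
\]
To prove $(H_{k+1})$ on $Q_{r_2}$ it suffices to bound $\|\partial_s\xi\|$ and $[\xi]$. Both are finite because $u$ is smooth on each patch. Note that $u'$ is bounded pointwise by hypothesis, and so is $u^{(j)}$ for $j\le k-2$, by $(H_k)$ and the Sobolev inequality on segments.

\step{Step 1: Lower order terms.}
By a {\bf remainder} we mean a finite sum of terms $B(u^{(j_1)},\dots,u^{(j_m)})$, where $B$ is a multilinear map that depends on $z$ and is bounded, $1\le j_i\le k$, and $\sum j_i\le k+1$. We claim that every remainder $P$ satisfies
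\begin{equation}\label{eq:remainder}
\|\chi P\|_I\le C\bigl(1+\|\xi\|_I\bigr)
\end{equation}
on every horizontal segment $I$.

If a term contains $u^{(k)}$, then it contains at most one further factor, namely $u'$. Such a term is $O(|u^{(k)}|)$. In any other term, the only factor not known to be bounded is $u^{(k-1)}$ with $k\ge3$. It occurs at most twice, since $3(k-1)>k+1$. Such a term is therefore $O(1+|u^{(k-1)}|^2)$, and $(H_k)$ gives
\[
\bigl\|\chi|u^{(k-1)}|^2\bigr\|_I\le\|u^{(k-1)}\|_I\,\sup_I|\chi u^{(k-1)}|\le C\bigl\|(\chi u^{(k-1)})'\bigr\|_I\le C\bigl(1+\|\xi\|_I\bigr).
\]
This proves \eqref{eq:remainder}. The same argument applies on a seam, with $u$ replaced by the pair of maps that meet there.

Applying $\partial_s^k$ to \eqref{eq:CR} gives $\partial_tu^{(k)}=Au^{(k+1)}+P$ with a remainder $P$. Hence
\begin{equation}\label{eq:xi}
\partial_t\xi=A\,\partial_s\xi+\eta,\qquad\|\eta\|\le C,
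\end{equation}
where $\eta=\chi P+(\chi_t-\chi_sA)u^{(k)}$. The bound on $\eta$ follows from $(H_k)$ and from integrating the square of \eqref{eq:remainder} over $t$.

\step{Step 2: The seams.}
Suppose that the seam $I=\{t=a\}$ meets $Q_{r_1}$. On $I$ put
\[
\gamma\coloneqq(u_0,u_1),\qquad\zeta\coloneqq(\xi_0,\xi_1)=\chi\gamma^{(k)},\qquad N\coloneqq N_{01}(\gamma),\qquad\Omega\coloneqq(-\om_0)\oplus\om_1 .
\]
Split $\zeta=\zeta^\top+\zeta^\perp$ with $\zeta^\perp\coloneqq N\zeta$. We claim that
\begin{equation}\label{eq:seam}
\|\zeta^\perp\|_I\le C\qquad\text{and}\qquad\Bigl|\int_I\Omega(\zeta,\zeta')\,\rd s\Bigr|\le C\bigl(1+[\xi]^2\bigr).
\end{equation}

Since $\gamma$ lies in $L_{01}$, we have $N\gamma'=0$. Differentiating $k-1$ times gives
\[
G\coloneqq N\gamma^{(k)}=-\sum_{j=1}^{k-1}\tbinom{k-1}{j}\,N^{(j)}\gamma^{(k-j)} .
\]
By the chain rule, each term on the right is multilinear in derivatives of $\gamma$ of order at most $k-1$ and of total order $k$. At most one of its factors is not known to be bounded, since $2(k-1)>k$ for $k\ge3$. So $\|G\|_I\le C$ by $(H_k)$. Moreover, $G'$ is a remainder. As $\zeta^\perp=\chi G$, we obtain the first bound in \eqref{eq:seam} and, by \eqref{eq:remainder},
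\[
\|(\zeta^\perp)'\|_I\le C(1+[\xi]).
\]

Next, $N\zeta^\top=0$ implies $N(\zeta^\top)'=-N'\zeta^\top$, and $N'$ is bounded because $\gamma'$ is. The vectors $\zeta^\top$ and $(1-N)(\zeta^\top)'$ are tangent to the Lagrangian $L_{01}$, so $\Omega(\zeta^\top,(\zeta^\top)')=-\Omega(\zeta^\top,N'\zeta^\top)$. One integration by parts in the term $\Omega(\zeta^\perp,(\zeta^\top)')$ now gives
\[
\int_I\Omega(\zeta,\zeta')\,\rd s=\int_I\Bigl(-\Omega(\zeta^\top,N'\zeta^\top)+\Omega\bigl(2\zeta^\top+\zeta^\perp,(\zeta^\perp)'\bigr)\Bigr)\rd s .
\]
The right side is at most $C\|\zeta\|_I\bigl(\|\zeta\|_I+\|(\zeta^\perp)'\|_I\bigr)$ in absolute value, which proves \eqref{eq:seam}. The same bounds hold on the seam $\{t=b\}$, with $\zeta=(\xi_1,\xi_2)$, $N_{12}$, and $\Omega=(-\om_1)\oplus\om_2$.

\step{Step 3: Stokes' theorem.}
Since $\om$ has constant coefficients,
\[
2\,\om(\partial_s\xi,\partial_t\xi)=\partial_s\,\om(\xi,\partial_t\xi)-\partial_t\,\om(\xi,\partial_s\xi).
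\]
Integrating over the patches and summing, we obtain
\[
2\sum_\ell\int\om_\ell(\partial_s\xi_\ell,\partial_t\xi_\ell)
=\int_{t=a}\bigl(\om_1(\xi_1,\xi_1')-\om_0(\xi_0,\xi_0')\bigr)\rd s+\int_{t=b}\bigl(\om_2(\xi_2,\xi_2')-\om_1(\xi_1,\xi_1')\bigr)\rd s .
\]
A seam that misses the square contributes nothing. The identity also holds when $a=b$, since the two $\om_1$-terms then cancel. The integrals on the right are those estimated in \eqref{eq:seam}. With \eqref{eq:CR} and \eqref{eq:xi} we get
\[
c\|\partial_s\xi\|^2\le\sum_\ell\int\om_\ell(\partial_s\xi_\ell,\partial_t\xi_\ell-\eta_\ell)\le C\bigl(1+[\xi]^2\bigr)+C\|\partial_s\xi\|,
\]
and therefore
\begin{equation}\label{eq:first}
\|\partial_s\xi\|^2\le C\bigl(1+[\xi]^2\bigr).
\end{equation}

\step{Step 4: The trace inequality.}
On an interval of any length, a smooth real function $g$ satisfies
\begin{equation}\label{eq:osc}
(\sup g-\inf g)^2\le8\,\|g\|_{L^2}\|\partial_tg\|_{L^2}.
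\end{equation}
To see this, subtract the mean of $g$, which does not increase $\|g\|_{L^2}$. Then $g$ has a zero, and integrating $\partial_t(g^2)$ from that zero gives $\sup g^2\le2\|g\|_{L^2}\|\partial_tg\|_{L^2}$.

Define $m(s)\ge0$ by $m(s)^2\coloneqq\|\xi(s,\cdot)\|_{L^2}\|\partial_t\xi(s,\cdot)\|_{L^2}$, where the norms are taken over all patches of the vertical segment at $s$. By \eqref{eq:osc}, each $\xi_\ell(s,\cdot)$ varies by at most $Cm(s)$ across its patch. If a patch reaches the top or bottom of $Q_{r_1}$, then $\xi_\ell$ vanishes there, so
\[
|\xi_\ell(s,t)|\le Cm(s).
\]

This covers every patch except the middle one in the case that both seams meet $Q_{r_1}$. In that case we apply \eqref{eq:transverse} to the vectors $\xi_0(s,a)$, $\xi_1(s,a)$, $\xi_1(s,b)$, $\xi_2(s,b)$, based at the corresponding values of $u$. Its first three terms are at most $Cm(s)$, as we have just seen. The other two are the normal parts $\zeta^\perp_a,\zeta^\perp_b$ on the two seams. Adding the variation of $\xi_1(s,\cdot)$, we find
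\[
|\xi_1(s,t)|\le C\bigl(m(s)+|\zeta_a^\perp(s)|+|\zeta_b^\perp(s)|\bigr)\qquad\text{for }a\le t\le b .
\]
Now square these bounds and integrate over $s$. Cauchy--Schwarz gives $\int m^2\,\rd s\le\|\xi\|\,\|\partial_t\xi\|$, and the normal parts are controlled by \eqref{eq:seam}. Using $\|\xi\|\le C$ and \eqref{eq:xi}, we conclude
\begin{equation}\label{eq:second}
[\xi]^2\le C\bigl(1+\|\xi\|\,\|\partial_t\xi\|\bigr)\le C\bigl(1+\|\partial_s\xi\|\bigr).
\end{equation}

\medskip
Together, \eqref{eq:first} and \eqref{eq:second} give $\|\partial_s\xi\|^2\le C(1+\|\partial_s\xi\|)$. Hence $\|\partial_s\xi\|$ is bounded, and by \eqref{eq:second} so is $[\xi]$. This establishes $(H_{k+1})$ and completes the proof of Theorem~\ref{thm:estimate}.\qed

\end{document}
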